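\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\title{Eigenvalues of the magnetic Dirichlet Laplacian near all Landau levels
on simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet Laplacian with a constant magnetic field $B\to\infty$ on
smooth bounded planar domains. First, for every simply connected domain and
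every Landau level, we find the exponentially small distance between the level
and the $n$-th nearest eigenvalue, with relative error $O(B^{-1})$. For the
higher levels this was known only on disks. The formula holds outside an explicit
set of resonant field strengths of finite measure, and some exclusion of this kind
is necessary. Second, we show that the best constant in the magnetic P\'olya
inequality approaches $1/2$ at the exact rate $\sqrt{\log B/B}$, and we compute
the coefficient.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain, $B>0$ and
$A(x)=\frac B2(-x_2,x_1)$. We write $H_B^\Omega$ for the self-adjoint operator in
$L^2(\Omega)$ with quadratic form
\[
\int_\Omega|(-i\nabla+A)u|^2\dd x,\qquad u\in H_0^1(\Omega).
\]
Its eigenvalues, with multiplicity, are
$\lambda_1(\Omega,B)\le\lambda_2(\Omega,B)\le\dots$, and $N(H_B^\Omega,\lambda)$
is the number of those below $\lambda$. In a strong field they cluster at the
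Landau levels $\Lambda_q=(2q+1)B$, $q\in\N_0$. Our subject is the fine structure
of these clusters.

On a disk of radius $R$ the spectrum splits into branches $\lambda_{m,l}(B)$ with
radial index $m\in\N$ and angular momentum $l\in\mathbb Z$. Baur and Weidl
\cite[Theorem 2.1]{BW} proved that
\begin{equation}\label{eq:BW}
\frac{\lambda_{m,l}(B)}{B}-(l+|l|+2m-1)
=\frac{2\,(BR^2/2)^{|l|+2m-1}}{(|l|+m-1)!\,(m-1)!}\,e^{-BR^2/2}\,(1+O(B^{-1})).
\end{equation}
The branches at the lowest level had been treated by Helffer and Persson Sundqvist
\cite{HS}. Kachmar and Miranda \cite{KM} gave a variational proof of
\eqref{eq:BW} and a Neumann analogue. Vanlaere \cite{V} obtained exponential bounds
which allow an Aharonov--Bohm flux and a growing radial index, and Baur \cite{Ba}
counted the eigenvalues up to each level exactly. At the higher levels, all these
works separate variables.

For other domains, the sharp results we know of concern only $q=0$. After work of
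Erd\H{o}s \cite{E} and \cite{HS}, Barbaroux, Le Treust, Raymond and Stockmeyer
\cite{BLRS} bounded $\lambda_n(\Omega,B)-B$ from both sides, for simply connected
$\Omega$ whose torsion function has a unique and non-degenerate maximum. Their two
bounds differ by a constant factor, and they conjectured that the upper one is
asymptotically exact. Between the Landau levels the spectrum consists of edge
states, see \cite{GV,FLRV}. These cross every level $\Lambda_q$, $q\ge1$, as $B$
grows, and without rotational symmetry they can interact with the cluster.

Our first result (Theorem \ref{thm:main} and Corollary \ref{cor:explicit})
extends \eqref{eq:BW} to all Landau levels on all smooth simply connected domains,
with the same relative error. It implies \eqref{eq:BW}. Its case $q=0$ proves the
conjecture of \cite{BLRS} for constant fields and smooth boundaries.

The second result concerns the inequality of Erd\H{o}s, Loss and Vougalter
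\cite{ELV},
\begin{equation}\label{eq:ELV}
\sum_{j=1}^n\lambda_j(\Omega,B)\ge\frac{2\pi n^2}{|\Omega|},\qquad\text{which gives}\qquad
\lambda_n(\Omega,B)\ge\frac12\cdot\frac{4\pi n}{|\Omega|}.
\end{equation}
The factor $1/2$ is optimal \cite{FLW}, even for a fixed domain of finite measure
\cite{F,BW}. For disks, Baur and Weidl announced that it is approached with an error
$O(B^{-\rho})$ for every $\rho<1/2$. Theorem \ref{thm:polya} gives the leading term
of this error for every smooth bounded domain.

Section \ref{sec:results} contains the definitions and statements. The two results
are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Preliminaries and statement of results}\label{sec:results}

\subsection{The torsion function and two auxiliary operators}

Let $\Omega\subset\R^2=\mathbb C$ be bounded and simply connected with $C^\infty$
boundary $\Gamma$. We parametrize $\Gamma$ counterclockwise by arc length $s$. The
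unit tangent is $\tau\in\mathbb C$, the curvature $\kappa$ is given by
$\tau'=i\kappa\tau$, and $\nu$ is the outer normal. The torsion function $w$ solves
\[
-\Delta w=1\ \text{ in }\Omega,\qquad w=0\ \text{ on }\Gamma .
\]
Put $w_0=\max w$ and $p=-\partial_\nu w$. By Hopf's lemma $p>0$, and
$\int_\Gamma p\dd s=|\Omega|$.

The first operator describes the cluster. The Hardy space of $\Omega$ embeds
compactly into $L^2(\Omega)$. Hence the numbers
\begin{equation}\label{eq:mu}
t_{q,n}(B)=\max_{\dim E=n}\ \min_{F\in E\setminus\{0\}}
\frac{\int_\Omega|F|^2e^{2Bw}\dd x}{\int_\Gamma|F|^2p^{2q+1}\dd s},
\end{equation}
where $E$ runs over subspaces of the Hardy space, are the eigenvalues of a compact
Toeplitz operator. We set
\[
\mu_{q,n}(B)=\frac{(2B)^{q+1}}{q!\;t_{q,n}(B)} .
\]

The second operator detects edge states at the energy $\Lambda_q$. For $q\ge1$ let
$Z=\operatorname{diag}(0,1,\dots,q-1)$. Let $J$ be the symmetric $q\times q$ matrix
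whose only non-zero entries are $J_{j-1,j}=J_{j,j-1}=\sqrt{j/2}$, $1\le j\le q-1$.
The operator
\[
\cD_q(B)=-i\frac{d}{ds}-Bp-\sqrt B\,J-\kappa Z
\]
is self-adjoint in $L^2(\Gamma;\mathbb C^q)$. For an integer $k\ge2$ we define the
resonant set
\[
\cR_{q,k}=\{B\ge1:\operatorname{dist}(0,\operatorname{spec}\cD_q(B))<B^{-k}\},
\qquad \cR_{0,k}=\emptyset .
\]
For example, $B\in\cR_{1,k}$ means that
$\operatorname{dist}(B|\Omega|,2\pi\mathbb Z)<|\Gamma|B^{-k}$.

\subsection{Asymptotics near the Landau levels}

Let $\lambda_1^{(q)}(B),\lambda_2^{(q)}(B),\dots$ be the eigenvalues of
$H_B^\Omega$, with multiplicity, ordered by increasing distance from $\Lambda_q$.
In particular $\lambda_n^{(0)}(B)=\lambda_n(\Omega,B)$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be bounded and simply connected with $C^\infty$ boundary. Fix
$q\in\N_0$, $n\in\N$ and $k\ge2$.
\begin{enumerate}
\item[(a)] The set $\cR_{q,k}\cap[T,\infty)$ has measure $O(T^{1-k})$ as
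$T\to\infty$.
\item[(b)] As $B\to\infty$ outside $\cR_{q,k}$,
\[
\lambda_n^{(q)}(B)-\Lambda_q=\mu_{q,n}(B)\,(1+O(B^{-1})).
\]
\item[(c)] There is a constant $C$ such that for all large $B$, resonant or not,
\[
|\lambda_n^{(q)}(B)-\Lambda_q|\le\Big(1+\frac CB\Big)\mu_{q,n+2q}(B),\qquad
|\lambda_{n+2q}^{(q)}(B)-\Lambda_q|\ge\Big(1-\frac CB\Big)\mu_{q,n}(B).
\]
\end{enumerate}
\end{theorem}

Nothing is assumed here about the maxima of $w$. Under the assumption of
\cite{BLRS}, which holds for strictly convex domains as recalled there, the
remainder has a closed form.

\begin{corollary}\label{cor:explicit}
Suppose in addition that $w$ attains its maximum at a single point $x_0$ and that
$d=\det\operatorname{Hess}w(x_0)>0$. Let $\Phi$ map $\Omega$ conformally onto the
unit disk with $\Phi(x_0)=0$, and put
\[
\rho=\frac1{|\Phi'(x_0)|},\qquad
g=\exp\Big(\frac1{2\pi}\int_\Gamma|\Phi'|\log p\dd s\Big).
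\]
Then, as $B\to\infty$ outside $\cR_{q,k}$,
\begin{equation}\label{eq:explicit}
\frac{\lambda_n^{(q)}(B)}{B}-(2q+1)
=\frac{2\,(2Bg^2)^{q+\frac12}\,(2Bd\rho^2)^{n-\frac12}}{q!\,(n-1)!}\,
e^{-2Bw_0}\,(1+O(B^{-1})).
\end{equation}
\end{corollary}

On a disk, $2Bg^2=2Bd\rho^2=2Bw_0=BR^2/2$. In Section \ref{sec:disk} we recover
\eqref{eq:BW} for all branches and without exceptional fields. For $q=0$ the
constant in \eqref{eq:explicit} equals the upper constant $C_{\sup}(n)$ of
\cite{BLRS}.

For $q\ge1$, statement (b) fails on every domain if no fields are excluded. Indeed,
$\lambda_j(\Omega,B)/B$ is continuous, tends to $\infty$ as $B\to0$ and tends to $1$
as $B\to\infty$. So it equals $2q+1$ at some $B_j$, where
$\lambda_1^{(q)}=\Lambda_q$. By \eqref{eq:ELV}, $B_j\to\infty$.

\subsection{Spectral inequalities and the rate of saturation}

\begin{theorem}\label{thm:polya}
Let $\Omega$ be a bounded domain with $C^\infty$ boundary, not necessarily simply
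connected. For every fixed $\beta>0$, as $B\to\infty$,
\begin{equation}\label{eq:count}
N(H_B^\Omega,B+B^{1-\beta})=\frac{B|\Omega|}{2\pi}
-\frac{|\partial\Omega|}{2\pi}\sqrt{\beta B\log B}\;(1+o(1)).
\end{equation}
Moreover,
\begin{equation}\label{eq:rate}
\inf_{n\in\N}\frac{|\Omega|\,\lambda_n(\Omega,B)}{4\pi n}
=\frac12+\frac{|\partial\Omega|}{|\Omega|}\sqrt{\frac{\log B}{8B}}\;(1+o(1)).
\end{equation}
\end{theorem}

Thus the bound announced in \cite{BW} holds on all smooth domains, and it is false
for the exponent $1/2$. Two-term counting asymptotics at energies which are fixed
multiples of $B$ are due to Cornean, Fournais, Frank and Helffer \cite{CFFH}.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:explicit}}
\label{sec:proof1}

For $q\ge1$ the number of eigenvalues below $\Lambda_q$ grows with $B$, so a fixed
number of trial states cannot locate the cluster through the min-max principle. We
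approximate the resolvent at $\Lambda_q$ by an operator of finite rank instead. The
main step is the a priori estimate in Lemma \ref{lem:apriori}.

Several ingredients are borrowed. The torsion gauge and the correction of $e^{Bw}$
by a multiple of $e^{-Bw}$ appear in \cite{HS}, and the latter also in \cite{KM}.
For $q=0$ the quotient in \eqref{eq:mu} comes from \cite{BLRS}. The question whether
a state in a Landau level can vanish on a curve, which underlies the resonant set, is
studied in \cite{BHLR}.

Throughout, $q$ and $k$ are fixed, $\Lambda=\Lambda_q$ and $B\ge1$. Positive
constants $C,c$ do not depend on $B$. We write $\|\cdot\|$ for the $L^2$ norm on
$\Omega$ or $\R^2$ and $\|\cdot\|_\Gamma$ for the norm of $L^2(\Gamma,\mathrm ds)$.
Inner products are linear in the first argument.

\subsection{Holomorphic solutions}

Complex conjugation replaces $A$ by $-A$. The field
$A-B(\partial_2w,-\partial_1w)$ is curl free in $\Omega$, so on $\overline\Omega$ it
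equals $B\nabla\vartheta$ for some real $\vartheta\in C_0^\infty(\R^2)$. Put
\[
\nabla_A=(\nabla_1,\nabla_2)=\nabla-i(A-B\nabla\vartheta),\qquad
H=-\nabla_A^2,\qquad a=\nabla_1+i\nabla_2 .
\]
The Dirichlet realization $H^\Omega$ of $H$, with domain
$H^2(\Omega)\cap H_0^1(\Omega)$, has the same eigenvalues as $H_B^\Omega$. We have
$H=a^*a+B$ and $[a,a^*]=2B$. In $L^2(\R^2)$ we have $H=\sum_j\Lambda_jP_j$, where the
eigenspaces $\ran P_j=(a^*)^j\ker a$ consist of smooth functions. Since $H\ge1$, the
trace theorem and the diamagnetic inequality give
\begin{equation}\label{eq:trace}
\|v\|+\|v\|_\Gamma\le C\|\nabla_Av\|
\end{equation}
on the form domain of $H$.

Let $\partial,\bar\partial$ be the Wirtinger derivatives. On $\overline\Omega$,
\[
a=2e^{Bw}\bar\partial e^{-Bw},\qquad a^*=-2e^{-Bw}\partial e^{Bw}.
\]
The tangential component of $\nabla_A$ on $\Gamma$ is
\begin{equation}\label{eq:tang}
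\nabla_s=\frac d{ds}-iBp=\frac12(\bar\tau a-\tau a^*).
\end{equation}

Let $\Phi$ be a conformal map of $\Omega$ onto the unit disk. It extends to a smooth
diffeomorphism of the closures. On $\Gamma$ we write $\Phi=e^{i\theta}$, so that
$\theta'=|\Phi'|>0$. By solving a Dirichlet problem for $\log|\omega|$ we find a
holomorphic function $\omega$, smooth and without zeros on $\overline\Omega$, with
\begin{equation}\label{eq:omega}
2\pi|\omega|^2p^{2q+1}=|\Phi'|\quad\text{on }\Gamma .
\end{equation}
The functions $e_j=\omega\Phi^j$, $j\in\mathbb Z$, form an orthonormal basis for the
inner product $(y,\tilde y)=\int_\Gamma y\,\overline{\tilde y}\,p^{2q+1}\dd s$. The
norm given by $|y|_r^2=\sum_j(1+|j|)^{2r}|(y,e_j)|^2$ is equivalent to that of
$H^r(\Gamma)$. Let $\Pi$ be the projection onto the modes $j\ge0$, and put
$\cH^r=\Pi H^r(\Gamma)$ and $\cH^\infty=\bigcap_r\cH^r$. We identify the elements of
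these spaces with holomorphic functions on $\Omega$. Then $\cH^0$ is the Hardy space
with the norm used in \eqref{eq:mu}. None of these objects depends on $B$.

Define
\[
K_jF=(a^*)^j(e^{Bw}F),\qquad K=K_q .
\]
Then $aK_0F=0$ and $aK_jF=2BjK_{j-1}F$, so $(H-\Lambda)KF=0$ in $\Omega$. The numbers
$t_{q,n}$ are the eigenvalues of $K_0^*K_0$ on $\cH^0$. Also
\begin{equation}\label{eq:K}
|KF|\le CB^qe^{Bw}\sum_{j\le q}|F^{(j)}|,\qquad\text{hence}\qquad
\|KF\|\le CB^qe^{Bw_0}|F|_q .
\end{equation}
We define $K^*:L^2(\Omega)\to\cH^{-q}$ by $(K^*h,F)=\langle h,KF\rangle$.

By \eqref{eq:tang}, for $F\in\cH^\infty$ the trace of $K_jF$ is $L_jF$, where the
differential operators $L_j$ on $\Gamma$ are given by $L_{-1}=0$, $L_0=1$ and
\begin{equation}\label{eq:rec}
L_{j+1}=-2\bar\tau\nabla_sL_j+2Bj\bar\tau^2L_{j-1}.
\end{equation}
The operator $L=L_q$ has order $q$. It is a polynomial in $B$ with leading term
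$(2iBp\bar\tau)^q$. If $u$ is in the domain of $H^\Omega$ and
$h=(H^\Omega-\Lambda)u$, Green's formula gives
\begin{equation}\label{eq:green}
(K^*h,F)=-\int_\Gamma\partial_\nu u\,\overline{LF}\dd s,\qquad F\in\cH^\infty .
\end{equation}

\subsection{The boundary equation and proof of Theorem \ref{thm:main}(a)}

\begin{lemma}\label{lem:ode}
For every $B\ge1$ there is a subspace $\cY\subset C^\infty(\Gamma)$ such that $\cY$
and $L\cY$ have codimension at most $q$ in $C^\infty(\Gamma)$ and, for $y\in\cY$ and
$j\in\N_0$,
\[
|y|_q\le CB^{k+q}\|Ly\|_\Gamma,\qquad
\|\nabla_s^jy\|_\Gamma\le C_jB^{k+j/2}\max_{i\le j}B^{-i/2}\|\nabla_s^iLy\|_\Gamma .
\]
If $B\notin\cR_{q,k}$, then $\cY=L\cY=C^\infty(\Gamma)$.
\end{lemma}

\begin{proof}
The case $q=0$ is trivial. For $q\ge1$ put
$Y_j=(i\tau)^j((2B)^jj!)^{-1/2}L_jy$. Then \eqref{eq:rec} becomes
\[
-i\nabla_sY_j=j\kappa Y_j+\sqrt{Bj/2}\;Y_{j-1}+\sqrt{B(j+1)/2}\;Y_{j+1}.
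\]
Therefore $Ly=f$ is equivalent to the system
\begin{equation}\label{eq:system}
\cD_q(B)Y=(0,\dots,0,c_B\tau^qf)^T,\qquad Y=(Y_0,\dots,Y_{q-1})^T,\quad Y_0=y,
\end{equation}
where $c_B$ is a constant with $|c_B|^2=Bq/(2(2B)^qq!)\le1$.

If $B\notin\cR_{q,k}$, the system is uniquely solvable and
$\|Y\|_\Gamma\le B^k\|f\|_\Gamma$. Otherwise let $\cY=\{y:Y(0)=0\}$. The propagator
of the system is unitary, so Duhamel's formula gives
$\|Y\|_\Gamma\le C\|f\|_\Gamma$ on $\cY$. Moreover, $f\in L\cY$ exactly when the
solution with $Y(0)=0$ vanishes at $s=|\Gamma|$. These are $q$ linear conditions.

Now apply $\nabla_s$ repeatedly to \eqref{eq:system}. This expresses $\nabla_s^jY$
through $Y$, with coefficients $O(B^{j/2})$, and through $\nabla_s^if$, $i<j$, with
coefficients $O(B^{(j-1-i)/2})$. The second estimate follows. Since $J$ is
tridiagonal, no derivative of $f$ occurs in $\nabla_s^jY_0$ for $j\le q$. Together
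with $d/ds=\nabla_s+iBp$ this gives the first estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $q\ge1$. The eigenvalues of $\cD_q(B)$ form analytic branches
\cite[Chapter VII]{Kato}. As $\partial_B\cD_q=-p-J/(2\sqrt B)$, their derivatives lie
in a fixed interval $[-C,-c]$ for large $B$. A number $\xi$ is an eigenvalue exactly
when $e^{-i\xi|\Gamma|}$ is an eigenvalue of the unitary monodromy matrix of
$\cD_q(B)Y=0$, with the same multiplicity. So every half-open interval of length
$2\pi/|\Gamma|$ contains $q$ eigenvalues. Consequently only a bounded number of
branches meet $(-T^{-k},T^{-k})$ for $B\in[T,T+1]$, and each does so on an interval
of length at most $2T^{-k}/c$. Summation over unit intervals proves (a).
\end{proof}

The next lemma says that the traces of states from lower levels are, up to a
negligible error, of the form $LF$ with $F$ holomorphic. Put $P_<=\sum_{j<q}P_j$.

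\begin{lemma}\label{lem:freq}
Let $\psi\in\ran P_<$ and $\psi|_\Gamma=Ly$ with $y\in\cY$. Then for all $r,N\in\N$
\[
|y|_q\le CB^{k+q+1/2}\|\psi\|,\qquad |(1-\Pi)y|_r\le C_{r,N}B^{-N}\|\psi\| .
\]
\end{lemma}

\begin{proof}
A product of $i$ factors $a$ or $a^*$ maps $\ran P_<$ into
$\bigoplus_{j<q+i}\ran P_j$ with norm $O(B^{i/2})$. Hence \eqref{eq:trace} and
\eqref{eq:tang} give $\|\nabla_s^j\psi\|_\Gamma\le C_jB^{(j+1)/2}\|\psi\|$. Lemma
\ref{lem:ode} yields the first claim and
$\|\nabla_s^jy\|_\Gamma\le C_jB^{k+(j+1)/2}\|\psi\|$.

Let $m\ge1$ and $\sigma=m\theta'+Bp$. Then $\sigma\ge c(m+B)$, and $1/\sigma$ and all
its derivatives are $O((m+B)^{-1})$. For smooth $f$,
\[
e^{-im\theta}f=\nabla_s\big(e^{-im\theta}\,if/\sigma\big)-e^{-im\theta}(if/\sigma)' .
\]
Start with $f=\omega p^{2q+1}$, use this identity $j$ times, and move $\nabla_s$ onto
$y$ each time. We get
\[
|(y,e_{-m})|\le C_j(m+B)^{-j}\max_{i\le j}\|\nabla_s^iy\|_\Gamma
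\le C_j(m+B)^{k+(1-j)/2}\|\psi\| .
\]
Since $j$ is arbitrary, the second claim follows.
\end{proof}

\subsection{An a priori estimate}

\begin{lemma}\label{lem:apriori}
Put $N_0=k+q+1$. For all large $B$ there is a subspace $\cU$ of codimension at most
$2q$ in the domain of $H^\Omega$ such that
\[
\|u\|\le CB^{3N_0}e^{Bw_0}\big(\|h\|+|K^*h|_{-q}\big),\qquad
u\in\cU,\quad h=(H^\Omega-\Lambda)u .
\]
If $B\notin\cR_{q,k}$, then $\cU$ is the whole domain. In particular, $\Lambda$ is
then not an eigenvalue.
\end{lemma}

\begin{proof}
Extend $u$ and $h$ by zero, and put
\[
X=\|h\|+|K^*h|_{-q},\qquad v=u-P_qu,\qquad \psi=P_<u=P_<v .
\]
On $\overline\Omega$ we have $P_qu=KF$ with
$F=e^{-Bw}a^qP_qu/((2B)^qq!)\in\cH^\infty$. Define $\cU$ by the conditions
$F|_\Gamma\in\cY$ and $\psi|_\Gamma\in L\cY$, and let $u\in\cU$. As $u$ vanishes on
$\Gamma$, we have $LF=-v|_\Gamma$. So Lemma \ref{lem:ode} and \eqref{eq:trace} give
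\begin{equation}\label{eq:F}
|F|_q\le CB^{N_0}\|\nabla_Av\| .
\end{equation}

Let $Q$ be the form of $H-\Lambda$ on $\R^2$. It vanishes if one argument lies in
$\ran P_q$. Hence, for every $\chi$ in the form domain,
\begin{equation}\label{eq:Q}
Q(v,\chi)=Q(u,\chi)=\langle h,\chi\rangle+\int_\Gamma\partial_\nu u\,\bar\chi\dd s .
\end{equation}
In particular $Q(v,v)=\langle h,u\rangle=(K^*h,F)+\langle h,v\rangle$, and by
\eqref{eq:F}
\begin{equation}\label{eq:Qv}
|Q(v,v)|\le CB^{N_0}X\|\nabla_Av\| .
\end{equation}

Next we estimate $\psi$, which carries the negative part of $Q(v,v)$. Write
$\psi|_\Gamma=Ly=L\Pi y+f$ with $y\in\cY$. By Lemma \ref{lem:freq}, the function
$f=L(1-\Pi)y$ satisfies $\|f\|_{H^1(\Gamma)}\le CB^{-1}\|\psi\|$. The vector
potential is $O(B)$ on bounded sets, so $f$ has a compactly supported extension $\chi$
with $\|\nabla_A\chi\|\le C\|\psi\|$. Using \eqref{eq:Q} for $\psi$ and for $\chi$,
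and then \eqref{eq:green}, we find
\[
Q(\psi,\psi)=Q(v,\psi)=\langle h,\psi-\chi\rangle-(K^*h,\Pi y)+Q(v,\chi).
\]
The left side is at most $-2B\|\psi\|^2$. Since $H\ge B$, we have
$|Q(v,\chi)|\le(2q+2)\|\nabla_Av\|\|\nabla_A\chi\|$. With Lemma \ref{lem:freq} we
obtain
\begin{equation}\label{eq:psi}
B\|\psi\|\le C\big(B^{N_0}X+\|\nabla_Av\|\big).
\end{equation}

For $j>q$ we have $\Lambda_j\le(q+\frac32)(\Lambda_j-\Lambda)$. Expanding $v$ in
Landau levels and inserting \eqref{eq:Qv} and \eqref{eq:psi} therefore gives
\[
\|\nabla_Av\|^2\le C\big(|Q(v,v)|+B\|\psi\|^2\big)
\le C\big(B^{N_0}X\|\nabla_Av\|+B^{2N_0}X^2+B^{-1}\|\nabla_Av\|^2\big).
\]
For large $B$ the last term can be absorbed, and $\|\nabla_Av\|\le CB^{N_0}X$. The
lemma follows from $u=KF+v$ in $\Omega$, \eqref{eq:K} and \eqref{eq:F}.
\end{proof}

\subsection{Boundary layers and reduction to finite rank}

\begin{lemma}\label{lem:layer}
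For every $N\in\N$ there are an integer $r\ge q$, independent of $B$, and a linear map
$U$ from $\cH^\infty$ to the domain of $H^\Omega$ such that
\[
\|UF-KF\|\le CB^q|F|_r,\qquad \|(H^\Omega-\Lambda)UF\|\le CB^{-N}|F|_r,
\]
\[
K^*(H^\Omega-\Lambda)U=(2B)^{2q+1}(1+B^{-1}S).
\]
Here $S=S(B)$ maps $\cH^\infty$ to itself and $|SF|_j\le C_j|F|_{j+r}$ for all
$j\ge0$.
\end{lemma}

\begin{proof}
From $H-\Lambda=aa^*-2B(q+1)$ we get
\[
(H-\Lambda)(e^{-Bw}b)=e^{-Bw}(B\,\mathcal Tb-\Delta b),\qquad
\mathcal T=8(\bar\partial w)\partial-2(q+1).
\]
Use $(s,w)$ as coordinates in a collar of $\Gamma$. The coefficient of $\partial_w$ in
$\mathcal T$ is $2|\nabla w|^2>0$. Let $m=N+q+1$ and $f\in C^\infty(\Gamma)$. Comparing
Taylor coefficients in $w$, we find successively polynomials $b_0,\dots,b_m$ of degree
$m$ in $w$ with
\[
b_0|_\Gamma=f,\qquad b_j|_\Gamma=0\ \ (j\ge1),\qquad
\mathcal Tb_j-\Delta b_{j-1}=O(w^m),
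\]
where $b_{-1}=0$. Their coefficients arise from $f$ by linear differential operators
independent of $B$. Multiply the $b_j$ by a fixed cutoff supported in the collar and
equal to one near $\Gamma$, and put $Ef=e^{-Bw}\sum_{j=0}^mB^{-j}b_j$. Since
$w^me^{-Bw}\le CB^{-m}$, both $\|Ef\|$ and $B^{m-1}\|(H-\Lambda)Ef\|$ are bounded by a
fixed Sobolev norm of $f$. Thus $UF=KF-E(LF)$ vanishes on $\Gamma$ and satisfies the
two estimates.

Because $\partial_\nu e^{\pm Bw}=\mp Bp$ on $\Gamma$, we have
\[
-\partial_\nu UF=2Bp\,(2iBp\bar\tau)^qF+\dots
\]
The omitted terms form a finite sum of powers $B^j$, $j\le q$, times fixed
differential operators along $\Gamma$ applied to $F$. Here we used
$F'=\bar\tau\,dF/ds$. Let $L^\dagger$ be the formal adjoint of $L$ in
$L^2(\Gamma,\mathrm ds)$. By \eqref{eq:green},
\[
K^*(H^\Omega-\Lambda)UF=\Pi\,p^{-2q-1}L^\dagger(-\partial_\nu UF).
\]
The highest power of $B$ on the right is $(2B)^{2q+1}F$. The other terms define $S$,
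and we enlarge $r$ if necessary.
\end{proof}

\begin{lemma}\label{lem:rank}
For every $N\in\N$ there is a finite-dimensional space $V\subset\cH^\infty$,
independent of $B$, whose orthogonal projection $\Pi_V$ in $\cH^0$ satisfies
\[
\|K(1-\Pi_V)\|_{\cH^q\to L^2}+\|K_0(1-\Pi_V)\|_{\cH^0\to L^2}\le CB^{-N}e^{Bw_0}.
\]
Furthermore, $t_{q,j}(B)\ge c_jB^{-j}e^{2Bw_0}$ for every $j$ and large $B$.
\end{lemma}

\begin{proof}
Take a maximum point of $w$ as the origin. As $\Delta w=-1$, we may assume
$\partial_1^2w(0)<0$. Near $0$ the set $\{\partial_1w=0\}$ is an analytic graph
$x_1=\xi(x_2)$, and
\[
w(x)\le w(\xi(x_2),x_2)-c(x_1-\xi(x_2))^2 .
\]
The analytic function $w_0-w(\xi(x_2),x_2)\ge0$ vanishes either to finite order or
identically. In the first case $w_0-w(x)\ge c|x|^\alpha$ near $0$ for some $\alpha$.
In the second case the set of maxima is an arc near $0$. The maxima of the second kind
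form a compact one-dimensional manifold without boundary. If it were non-empty, it
would contain a Jordan curve. The interior of that curve lies in $\Omega$, and there
$w>w_0$ by the strong minimum principle, which is absurd. So there are finitely many
maxima, all of the first kind.

Let $V$ be the orthogonal complement of the functions vanishing to order $m$ at all
maxima. For $x\in\Omega$ the derivatives $e_j^{(i)}(x)$ decay exponentially in $j$, so
$V\subset\cH^\infty$. If $F\in\cH^q$ is orthogonal to $V$, Cauchy's estimates give
$|F^{(j)}(x)|\le C|x|^{m-q}|F|_0$ for $j\le q$ near the maximum $0$, and likewise near
the others. Hence by \eqref{eq:K}
\[
\|KF\|\le CB^q\big(B^{-(m-q)/\alpha}+e^{-cB}\big)e^{Bw_0}|F|_q .
\]
The same argument applies to $K_0$ on $\cH^0$. We choose $m$ large.

For the last claim, test \eqref{eq:mu} with the polynomials of degree less than $j$.
On the disk $|x|<B^{-1/2}$ we have $e^{2Bw}\ge ce^{2Bw_0}$, and the integral of
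$|F|^2$ over this disk is at least $cB^{-j}|F|_0^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b) and (c)}

Choose $N=3N_0+n+3q+2$, take $U,S,r,V$ from Lemmas \ref{lem:layer} and
\ref{lem:rank}, and put $\varepsilon=B^{3N_0-N}e^{2Bw_0}$. By Lemma \ref{lem:rank},
\begin{equation}\label{eq:eps}
\varepsilon\le CB^{-1}\mu_{q,j}^{-1},\qquad j\le n+2q .
\end{equation}
Let $K_V$ be the restriction of $K$ to $V$. The projection $\Pi_V$ extends to
$\cH^{-q}$, and $K_V^*=\Pi_VK^*$. Let $\gamma_1\ge\gamma_2\ge\dots$ be the eigenvalues
of
\[
G_0=(2B)^{-2q-1}K_VK_V^* .
\]
For $F\in V$, integration by parts gives
$\|K_jF\|^2=2Bj\|K_{j-1}F\|^2+O(B^{2j-1})|F|_0^2$, the error being a boundary term.
Hence
\begin{equation}\label{eq:norm}
\|KF\|^2=(2B)^qq!\,\|K_0F\|^2+O(B^{2q})|F|_0^2,\qquad F\in V.
\end{equation}
Also $\|K_0K_0^*-K_0\Pi_VK_0^*\|=O(\varepsilon)$ by Lemma \ref{lem:rank}. The min-max
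principle and \eqref{eq:eps} now give
\begin{equation}\label{eq:gamma}
\gamma_j=\mu_{q,j}^{-1}+O(\varepsilon)=\mu_{q,j}^{-1}(1+O(B^{-1})),\qquad j\le n+2q .
\end{equation}

Suppose that $\Lambda$ is not an eigenvalue, and let $G=(H^\Omega-\Lambda)^{-1}$. For
$h\in L^2(\Omega)$ put
\[
F=(2B)^{-2q-1}\sum_{j=0}^{N+q-1}(-S/B)^jK_V^*h,\qquad
h'=h-(H^\Omega-\Lambda)UF .
\]
All norms on $V$ are equivalent, so \eqref{eq:K} gives
$|K_V^*h|_j\le C_jB^qe^{Bw_0}\|h\|$ for every $j$. Hence $|F|_r\le Ce^{Bw_0}\|h\|$. By
Lemma \ref{lem:layer},
\[
K^*h'=(1-\Pi_V)K^*h+(-S/B)^{N+q}K_V^*h .
\]
Lemma \ref{lem:layer} and the dual form of Lemma \ref{lem:rank} therefore show
\[
\|h'\|+|K^*h'|_{-q}\le CB^{-N}e^{Bw_0}\|h\| .
\]
Since $(H^\Omega-\Lambda)(Gh-UF)=h'$, Lemma \ref{lem:apriori} yields
$\|Gh-UF\|\le C\varepsilon\|h\|$ whenever $Gh-UF\in\cU$. Lemmas \ref{lem:layer} and
\ref{lem:rank} also give $\|UF-K\Pi_VF\|\le C\varepsilon\|h\|$. Finally
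$K\Pi_VF=G_1h$, where
\[
G_1=(2B)^{-2q-1}K_VMK_V^*,\qquad
M=\Pi_V\sum_{j=0}^{N+q-1}(-S/B)^j\Big|_V=1+O(B^{-1}).
\]
We have proved that
\begin{equation}\label{eq:approx}
\|(G-G_1)h\|\le C\varepsilon\|h\|
\end{equation}
on a subspace of codimension at most $2q$, and on all of $L^2(\Omega)$ if
$B\notin\cR_{q,k}$.

Let $B\notin\cR_{q,k}$ be large. Then $G$ exists by Lemma \ref{lem:apriori}, and it is
self-adjoint. Taking real parts in \eqref{eq:approx}, we obtain
\begin{equation}\label{eq:sandwich}
(1-CB^{-1})G_0-C\varepsilon\le G\le(1+CB^{-1})G_0+C\varepsilon .
\end{equation}
In particular $G\ge-C\varepsilon$. By \eqref{eq:eps} and \eqref{eq:gamma}, the $n$
eigenvalues of $G$ of largest modulus are thus positive and equal to
$\mu_{q,j}^{-1}(1+O(B^{-1}))$, $j\le n$. This proves (b).

For (c), let $s_j$ denote singular values. The non-zero singular values of $G_1$ are
those of $DMD$, where $D=\operatorname{diag}(\sqrt{\gamma_j})$ in an orthonormal
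eigenbasis of $K_V^*K_V$. The product of the first $j$ of them is the norm of the
$j$-th exterior power of $DMD$. This norm lies between
$\gamma_1\cdots\gamma_j|\det M_j|$ and $\gamma_1\cdots\gamma_j\|M\|^j$, where $M_j$ is
the upper left $j\times j$ block of $M$. So $s_j(G_1)=\gamma_j(1+O(B^{-1}))$ for
$j\le n+2q$. By \eqref{eq:approx} and the min-max principle,
\[
s_{n+2q}(G_1)\le s_n(G)+C\varepsilon,\qquad s_{n+2q}(G)\le s_n(G_1)+C\varepsilon .
\]
As $s_j(G)=|\lambda_j^{(q)}-\Lambda|^{-1}$, this gives (c) whenever $\Lambda$ is not
an eigenvalue. The remaining fields form a countable set, because the eigenvalues of
$H_B^\Omega$ form analytic branches on $\R$ which are positive at $B=0$. Both sides in
(c) are continuous in $B$, so (c) holds for these fields too. \qed

\subsection{Proof of Corollary \ref{cor:explicit}}

We have to compute $t_{q,n}$. Let $\Phi(x_0)=0$. By \eqref{eq:omega} and the mean value
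property,
\[
|\omega(x_0)|^2=(2\pi\rho g^{2q+1})^{-1}.
\]
Fix a small disk $\mathcal O$ about $x_0$, and let $t_1\ge t_2\ge\dots$ be the
eigenvalues of the trace class operator $1_{\mathcal O}K_0K_0^*1_{\mathcal O}$. They
differ from the $t_{q,j}$ by $O(e^{(2w_0-c)B})$, which is negligible by Lemma
\ref{lem:rank}. By Ky Fan's inequality and the same lemma,
\[
\sum_{j>n}t_j\le\sum_{j\ge n}\|1_{\mathcal O}K_0e_j\|^2
\le CB^{-n-1}e^{2Bw_0}\le CB^{-1}t_n .
\]
The elementary symmetric functions $\sigma_n$ of the $t_j$ satisfy
$0\le\sigma_n-t_1\cdots t_n\le\sigma_{n-1}\sum_{j>n}t_j$. By induction,
$\sigma_n=t_1\cdots t_n(1+O(B^{-1}))$.

The kernel of $K_0K_0^*$ is
$e^{B(w(z)+w(z'))}\omega(z)\overline{\omega(z')}/(1-\Phi(z)\overline{\Phi(z')})$.
Fredholm's formula and Cauchy's determinant give
\[
\sigma_n=\frac1{n!}\int_{\mathcal O^n}
\frac{\prod_{i<j}|\Phi(z_i)-\Phi(z_j)|^2}
{\prod_{i,j}(1-\Phi(z_i)\overline{\Phi(z_j)})}
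\prod_j|\omega(z_j)|^2e^{2Bw(z_j)}\dd z_1\cdots\dd z_n ,
\]
where $\mathrm dz$ denotes area measure. The integrand is
$\prod_{i<j}|z_i-z_j|^2\prod_je^{2Bw(z_j)}$ times a smooth positive function. Let
$\mathcal Q$ be the quadratic form of $-\operatorname{Hess}w(x_0)$. We apply Laplace's
method. The terms of relative order $B^{-1/2}$ are odd and integrate to zero, so
\[
\sigma_n=\frac{|\omega(x_0)|^{2n}e^{2nBw_0}}{\rho^{n(n-1)}}\,(1+O(B^{-1}))\,
\frac1{n!}\int_{\mathbb C^n}\prod_{i<j}|z_i-z_j|^2\prod_je^{-B\mathcal Q(z_j)}
\dd z_1\cdots\dd z_n .
\]
The last integral, divided by $n!$, is the Gram determinant of $1,z,\dots,z^{n-1}$ for
the weight $e^{-B\mathcal Q}$. It equals $h_0\cdots h_{n-1}$, where $h_j$ is the
squared norm of the monic orthogonal polynomial of degree $j$.

These norms are classical. The weight has mass $\pi/(B\sqrt d)$. Since
$\tr\mathcal Q=1$, the associated Gaussian expectation satisfies
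$\mathbb E|z|^2=(2Bd)^{-1}$. The function
$f_\xi(z)=e^{\xi z}/\mathbb Ee^{\xi z}=\sum_j\pi_j(z)\xi^j/j!$ generates monic
polynomials $\pi_j$, and
$\mathbb E(f_\xi\overline{f_\zeta})=\exp(\xi\bar\zeta\,\mathbb E|z|^2)$. Hence the
$\pi_j$ are orthogonal and $h_j=\pi(B\sqrt d)^{-1}j!\,(2Bd)^{-j}$. Dividing
$\sigma_n$ by $\sigma_{n-1}$, we arrive at
\[
t_{q,n}=\frac{(n-1)!\,e^{2Bw_0}}{2B\sqrt d\,\rho\,g^{2q+1}\,(2Bd\rho^2)^{n-1}}\,
(1+O(B^{-1})).
\]
With Theorem \ref{thm:main}(b) this is \eqref{eq:explicit}. \qed

\subsection{The branches of the disk}\label{sec:disk}

We deduce \eqref{eq:BW} from the above and from the older fact that
$\lambda_{m,l}(B)/B$ decreases to $l+|l|+2m-1$, for which see \cite[Section 3]{BW}.
Given $m$ and $l$, put $q=m-1+\max(l,0)$ and $n=q+1-l$.

On a disk, $V$ is spanned by monomials, and $G$ and $G_0$ commute with rotations. So
\eqref{eq:sandwich} can be restricted to the angular momentum $n-1-q=-l$, which
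corresponds to $l$ before complex conjugation. There $G_0$ has rank one. Its
eigenvalue is $(2B)^{-2q-1}\|Ke_{n-1}\|^2=\mu_{q,n}^{-1}(1+O(B^{-1}))$, by
\eqref{eq:norm} and $t_{q,n}=\|K_0e_{n-1}\|^2$. The eigenvalue of this angular momentum
nearest to $\Lambda_q$ is $\lambda_{m,l}$ for large $B$. Thus $\lambda_{m,l}$ satisfies
\eqref{eq:explicit}, that is \eqref{eq:BW}, outside $\cR_{q,2}$.

By Theorem \ref{thm:main}(a), every large $B$ has non-resonant fields on both sides at
distance $O(B^{-1})$. Such a shift changes the right side of \eqref{eq:BW} by a factor
$1+O(B^{-1})$. Monotonicity now gives \eqref{eq:BW} for all large $B$.

\section{Proof of Theorem \ref{thm:polya}}\label{sec:proof2}

We keep the notation $H$, $a$, $P_0$, now with $\vartheta=0$, and write
$N(\lambda)=N(H_B^\Omega,\lambda)$. The proof of \eqref{eq:count} combines
H\"ormander's weighted $\bar\partial$ estimates \cite{Ho} with Landau's method of
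counting eigenvalues by two traces \cite{La}. We then derive \eqref{eq:rate}.

\subsection{Proof of the counting formula \eqref{eq:count}}

Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and
$\Omega_\ell=\{x\in\Omega:\delta(x)>\ell\}$. For small $\ell$ these sets have
uniformly bounded perimeter, and
$|\Omega_\ell|=|\Omega|-\ell|\partial\Omega|+O(\ell^2)$. Let $n(\ell)$ be the number of
eigenvalues of $T_\ell=P_01_{\Omega_\ell}P_0$ above $1/2$. From
$|P_0(x,y)|=\frac B{2\pi}e^{-B|x-y|^2/4}$ we get
$\tr T_\ell=B|\Omega_\ell|/(2\pi)$ and
\[
\tr(T_\ell-T_\ell^2)=\frac{B^2}{4\pi^2}\int_{\R^2}e^{-B|y|^2/2}\,
|\Omega_\ell\setminus(\Omega_\ell+y)|\dd y=O(\sqrt B).
\]
Since $|1_{\{t>1/2\}}-t|\le2t(1-t)$ on $[0,1]$, it follows that
\begin{equation}\label{eq:nl}
n(\ell)=\frac B{2\pi}\big(|\Omega|-\ell|\partial\Omega|\big)+O(\sqrt B+B\ell^2).
\end{equation}

For real $W\in C^{1,1}(\overline\Omega)$ put $a_W=e^{BW}ae^{-BW}$. Then
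$[a_W,a_W^*]=2B(1-\Delta W)$, so
\begin{equation}\label{eq:hor}
\|a_W^*v\|^2-\|a_Wv\|^2=2B\int_\Omega(1-\Delta W)|v|^2\dd x,\qquad v\in H_0^1(\Omega).
\end{equation}
We use multiples of $W_\ell=\frac12(\ell-\delta)_+^2$. This function vanishes on
$\Omega_\ell$, and $\Delta W_\ell=1+O(\ell)$ where $\delta<\ell$. Fix
$\eta\in(0,1/2)$ and put $\ell_*=\sqrt{\beta\log B/B}$.

\emph{Upper bound.} Let $\ell=(1-\eta)\ell_*$ and $W=(1+\eta)W_\ell$, so that
$e^{2BW}\le B^\beta$. Let $u$ be a unit vector in the spectral subspace of $H^\Omega$
below $B+B^{1-\beta}$. Then $\|au\|^2\le B^{1-\beta}$, and \eqref{eq:hor} with
$v=e^{BW}u$ gives
\[
2B\int_\Omega(\Delta W-1)e^{2BW}|u|^2\dd x\le\|e^{BW}au\|^2\le B .
\]
For large $B$ this implies $\int_{\{\delta<\ell\}}e^{2BW}|u|^2\dd x\le3/\eta$. Put
$\ell'=(1-\eta)\ell$. On $\Omega\setminus\Omega_{\ell'}$ we have
$2BW\ge B\eta^2\ell^2\to\infty$, so the mass of $u$ there tends to zero, uniformly in
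$u$. Also $\|(1-P_0)u\|^2\le\|au\|^2/(2B)\to0$. Therefore
$\langle T_{\ell'}u,u\rangle>1/2$ for large $B$, and
\begin{equation}\label{eq:up}
N(B+B^{1-\beta})\le n\big((1-\eta)^2\ell_*\big).
\end{equation}

\emph{Lower bound.} Now let $\ell=(1+\eta)\ell_*$, $W=(1-\eta)W_\ell$ and
$r=4/\sqrt B$. For large $B$ we have $\Delta W\le1$. So \eqref{eq:hor} gives
$\|a_W^*v\|^2\ge2B\|v\|^2_{L^2(\Omega_\ell)}$ for $v\in C_0^\infty(\Omega)$. Take a
Lipschitz cutoff $0\le\chi\le1$ with $\chi=1$ on $\Omega_{\ell+r}$, $\chi=0$ outside
$\Omega_\ell$ and $|\nabla\chi|\le1/r$.

Let $f$ lie in the spectral subspace of $T_{\ell+r}$ above $1/2$. Then $af=0$, so
$a(\chi f)$ vanishes outside $\Omega_\ell$ and has norm at most $\sqrt B\|f\|/4$. Hence
the functional $a_W^*v\mapsto\langle v,a(\chi f)\rangle$ is well defined and has norm
at most $\|f\|/4$. By the Riesz representation theorem there is $f_1\in L^2(\Omega)$,
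linear in $f$, with $a_Wf_1=a(\chi f)$ and $\|f_1\|\le\|f\|/4$. The function
$f_2=\chi f-e^{-BW}f_1$ satisfies $af_2=0$ in $\Omega$, so it is smooth there. Moreover
\[
\|e^{BW}f_2\|\le2\|f\|,\qquad
\|f_2\|_{L^2(\Omega_\ell)}\ge\Big(\frac1{\sqrt2}-\frac14\Big)\|f\|\ge\frac14\|f\| .
\]
Let $u=\tilde\chi f_2$, where $\tilde\chi=1$ on $\Omega_{2r}$, $\tilde\chi=0$ outside
$\Omega_r$ and $|\nabla\tilde\chi|\le1/r$. Then $u\in H_0^1(\Omega)$ and, for large
$B$, $\|u\|\ge\|f\|/4$. Since $(1-\eta)(1+\eta)^2>1$ and $r=o(\ell)$,
\[
\|au\|^2\le\frac B4\,e^{-(1-\eta)B(\ell-2r)^2}\|f\|^2=o(B^{1-\beta})\|u\|^2 .
\]
The map $f\mapsto u$ is linear and injective, so the min-max principle gives
\begin{equation}\label{eq:low}
N(B+B^{1-\beta})\ge n\big((1+\eta)\ell_*+r\big).
\end{equation}
Insert \eqref{eq:nl} into \eqref{eq:up} and \eqref{eq:low}. As $\eta$ is arbitrary,
\eqref{eq:count} follows. \qed

\subsection{Proof of the rate \eqref{eq:rate}}

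Write $\lambda_n=\lambda_n(\Omega,B)=B(1+x_n)$ with $x_n\ge0$, and put
\[
\phi=\frac{B|\Omega|}{2\pi},\qquad
r_n=\frac{|\Omega|\lambda_n}{2\pi n}=(1+x_n)\frac\phi n,\qquad
\epsilon_\beta=\frac{|\partial\Omega|}{|\Omega|}\sqrt{\frac{\beta\log B}B}.
\]
Formula \eqref{eq:count} says $N(B+B^{1-\beta})=\phi\,(1-\epsilon_\beta(1+o(1)))$. We
must show that $\inf_nr_n=1+\epsilon_{1/2}(1+o(1))$. The choice $n=N(B+B^{1/2})$ gives
the upper bound, because then $x_n<B^{-1/2}=o(\epsilon_{1/2})$. For the lower bound fix
$0<\beta<1/2$.

\emph{Case 1: $x_n<B^{-\beta}$.} Then $n\le N(B+B^{1-\beta})$, so
$r_n\ge1+\epsilon_\beta(1+o(1))$.

\emph{Case 2: $B^{-\beta}\le x_n\le1/2$.} Sum the inequality $H\ge3B-2BP_0$ over the
first $n$ eigenfunctions and use $\tr(1_\Omega P_01_\Omega)=\phi$. This gives
$n\lambda_n\ge3Bn-2B\phi$, that is $\phi/n\ge1-x_n/2$. Hence
$r_n\ge1+x_n/4\ge1+B^{-\beta}/4$.

\emph{Case 3: $x_n>1/2$.} We claim that $N(\lambda)\ge c\lambda$ for all
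$\lambda\ge5B/4$ and large $B$. For $\lambda\le20B$ this follows from
\eqref{eq:count}. For $\lambda>20B$, the domain contains at least $c\lambda$ disjoint
squares of side $b=\sqrt{20/\lambda}\le B^{-1/2}$. On each square, centre the gauge and
test with the non-magnetic ground state. The energy is at most
$2\pi^2b^{-2}+B^2b^2/8<\lambda$, which proves the claim.

By the claim and \eqref{eq:ELV}, the number $j=N(5\lambda_n/6)$ satisfies
$c'n\le j<n$, where $c'>0$ depends only on $\Omega$. Using \eqref{eq:ELV} again,
\[
\frac{2\pi n^2}{|\Omega|}\le\sum_{i=1}^n\lambda_i\le\Big(n-\frac j6\Big)\lambda_n,
\qquad\text{so}\qquad r_n\ge1+\frac{c'}6 .
\]

Since $\epsilon_\beta=o(B^{-\beta})$, the three cases give
$\inf_nr_n\ge1+\epsilon_\beta(1+o(1))$. Letting $\beta\nearrow1/2$ completes the proof.
\qed

\end{document}
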